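\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\U}{\mathcal U}
\newcommand{\BB}{\mathcal B}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Palindromic products and quasi-pseudometrics]{Palindromic products of entourages and\\ quasi-pseudometrics on quasi-uniform spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Banakh and Ravsky on (right-continuous) quasi-pseudometrics on (rotund) quasi-uniform spaces. The core of that theorem is a family of basic entourages $V_r$, indexed by binary fractions, such that $V_pV_q\subset V_{p+q}$. We show that Kakutani's product of entourages, written in both directions, has this property as soon as its factors are read from the binary digits of $r^2$ instead of $r$. The verification is a single chain of inclusions with no division into cases. We also correct a misplaced closure in the original statement.
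\end{abstract}
\maketitle

The metrization theorem of Birkhoff \cite{Bir} and Kakutani \cite{Kak} turns a rapidly decreasing sequence of neighborhoods of the unit of a topological group into an invariant pseudometric. In the corresponding results for uniform and quasi-uniform spaces the triangle inequality is usually secured by an infimum over chains, as in the work of Frink \cite{Frink}. The balls so obtained are infinite unions of products of entourages, and their closures are hard to control.

Banakh and Ravsky \cite[Theorem 2.1]{BR} removed this obstacle. Inside any multiplicative base of a quasi-uniformity they found small entourages $V_r$, indexed by binary fractions, with
\begin{equation}\label{add}
V_pV_q\subset V_{p+q}.\tag{$*$}
\end{equation}
The function $d(x,y)=\inf\{r:(x,y)\in V_r\}$ is then a quasi-pseudometric. Since each $V_r$ belongs to the base, assumptions on closures of basic balls pass to the balls of $d$. This led to right-continuous quasi-pseudometrics on topological monoids and paratopological groups. In \cite{BR} the entourage $V_r$ is a recursively defined ``balanced product'', which has $2^k-1$ factors when $r$ has $k$ binary units. The inclusion \eqref{add} is proved there by two inductions, the second of which follows the binary addition of $p$ and $q$ through several cases. We know of no other proof of this theorem.

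In this paper we replace that construction by the formula
$$V_r=U_{n_k}\cdots U_{n_1}U_{n_1}\cdots U_{n_k},\quad\mbox{where}\quad r^2=2^{-n_1}+\dots+2^{-n_k},\quad n_1<\dots<n_k.$$
Because of the square, no binary expansions have to be added. If $q\le p$, then the gap between $p^2$ and $(p+q)^2$ exceeds $2q^2$. So every binary unit of $q^2$ comes after the first digit at which $p^2$ and $(p+q)^2$ differ, and this one digit absorbs all of $V_q$.

The ingredients have a history. One-sided products $U_{n_1}\cdots U_{n_k}$ go back to Kakutani \cite{Kak}; for commuting entourages they already satisfy \eqref{add}, see \cite[Theorem 1.24]{Rud}. They are compared at the first differing digit in the proof of \cite[Theorem 1]{BR0}, which produces a Urysohn function but no triangle inequality. Multiplying on both sides is an idea of \cite{BR}. Raising a distance to a small power is familiar from the theorem of Mac\'\i as and Segovia \cite{MS}, and repairing the triangle inequality by a change of scale appears in a lemma of Ben Yaacov presented in \cite[\S3]{Gom}. What appears to be new is that, for the two-sided products, squaring the index gives \eqref{add} exactly. None of these results is used in our proofs.

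Section~\ref{s1} contains the definitions and Lemma~\ref{key}, which is the only combinatorial step. In Section~\ref{s2} we prove all twelve statements of the theorem. Once \eqref{add} is known, the argument runs along the lines of \cite{BR}, except that one pair of formulas for distance functions takes the place of the general theory of regularized premetrics developed there. We state item (3) in the form in which it is established and used in \cite[Claim 2.5]{BR}. The form printed in \cite[Theorem 2.1]{BR} has a misplaced closure bar: we prove it for rotund bases and show in Section~\ref{s3} that it fails for set-rotund ones. Section~\ref{s4} specializes the construction to paratopological groups.

\section{Preliminaries}\label{s1}

Our terminology is that of \cite{BR}. The closure of a set $A$ in a topological space is denoted by $\ov A$, and the interior of this closure by $\ov A^\circ$. We write $\IQ_2$ for the set of binary fractions $k/2^n$ lying in $(0,1)$ and put $\IQ_2^1=\IQ_2\cup\{1\}$.

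\subsection{Entourages and quasi-uniformities}
An {\em entourage} on a set $X$ is a subset of $X\times X$ that contains the diagonal $\Delta_X$. The product $UV=U\circ V$ of two entourages consists of the pairs $(x,z)$ such that $(x,y)\in U$ and $(y,z)\in V$ for some $y$. Since entourages contain the diagonal, deleting factors from a product can only make it smaller. For $A\subset X$ let
$$B(A;U)=\{y\in X:(a,y)\in U\mbox{ for some }a\in A\},$$
and let $B(x;U)=B(\{x\};U)$. Then $B(B(A;U);V)=B(A;UV)$.

A {\em quasi-uniformity} is a filter $\U$ of entourages in which every member contains the square of some member. It generates a topology $\tau_\U$, in which the balls $B(x;U)$, $U\in\U$, form a neighborhood base at $x$. A base of the filter $\U$ is {\em multiplicative} if it is closed under products.

When $\U$ is a quasi-uniformity on a topological space $X$, the topology of $X$ is assumed to contain $\tau_\U$. All closures and interiors, in hypotheses as well as in conclusions, refer to this one topology. The main case is that in which it equals $\tau_\U$. For an entourage $U$ we define $\ov U$ and $\ov U^\circ$ by
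$$B(x;\ov U)=\ov{B(x;U)}\quad\mbox{and}\quad B(x;\ov U^\circ)=\ov{B(x;U)}^\circ\quad\mbox{for }x\in X.$$

\subsection{Rotund bases}
A base $\BB$ of a quasi-uniformity on a topological space $X$ is
\begin{itemize}
\item {\em point-rotund} if $\ov{B(x;V)}\subset\ov{B(x;VU)}^\circ$;
\item {\em set-rotund} if $\ov A\subset\ov{B(A;U)}^\circ$;
\item {\em $\Delta$-rotund} if $B(\ov{B(x;V)};U)\subset\ov{B(x;VWU)}$;
\item {\em rotund} if $B(\ov A;U)\subset\ov{B(A;WU)}$.
\end{itemize}
Each inclusion is required for all $x\in X$, $A\subset X$ and $U,V,W\in\BB$.

\subsection{Premetrics and distance functions}
A {\em premetric} on $X$ is a function $d:X\times X\to[0,\infty)$ vanishing on $\Delta_X$. It is a {\em quasi-pseudometric} if it obeys the triangle inequality, and a {\em pseudometric} if it is also symmetric. Put
$$[d]_{<\e}=\{(x,y):d(x,y)<\e\}\quad\mbox{and}\quad B_d(A;\e)=B(A;[d]_{<\e}).$$
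We call $d$ {\em $\U$-uniform} if $[d]_{<\e}\in\U$ for all $\e>0$. It has {\em open balls} if all sets $\{y:d(x,y)<\e\}$ are open, and {\em closed balls} if all sets $\{y:d(x,y)\le\e\}$ are closed. It is {\em right-continuous} if all functions $d(x,\cdot)$ are continuous.

A non-empty set $A\subset X$ has the distance functions
\begin{align*}
\ov d_A(y)&=\inf\{\e>0:y\in\ov{B_d(A;\e)}\},\\
\ov d^\circ_A(y)&=\inf\{\e>0:y\in B_d(A;\e)\cup\ov{B_d(A;\e)}^\circ\}.
\end{align*}
If $\ov d_A$ is continuous for every such $A$, then $d$ is called {\em $\ov{\dist}$-continuous}. The {\em regularization} and the {\em semiregularization} of $d$ are defined by $\ov d(x,y)=\ov d_{\{x\}}(y)$ and $\ov d^\circ(x,y)=\ov d^\circ_{\{x\}}(y)$. These definitions give $\ov d\le\ov d^\circ\le d$.

\subsection{The palindromic product of entourages}
Let $(U_n)_{n\ge0}$ be a sequence of entourages on a set $X$ with $U_{n+1}^6\subset U_n$ for all $n$. For a number $a\in\IQ_2$ with the binary expansion $a=2^{-n_1}+\dots+2^{-n_k}$, $n_1<\dots<n_k$, define the {\em palindromic product}
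$$P_a=U_{n_k}\cdots U_{n_1}U_{n_1}\cdots U_{n_k}.$$
Put also $P_0=\Delta_X$.

\begin{lemma}\label{key}
For $a,b,c\in\IQ_2$ we have $P_a\subset U_0$, and
$$P_bP_aP_b\subset P_c\quad\mbox{whenever}\quad a+2b\le c.$$
\end{lemma}

\begin{proof}
We begin with the usual telescoping estimate: for $N>m\ge0$,
\begin{equation}\label{tail}
U_{m+1}\cdots U_N\subset U_{m+1}^2\quad\mbox{and}\quad U_N\cdots U_{m+1}\subset U_{m+1}^2.
\end{equation}
To see it, double the factor $U_N$ and apply $U_n^2\subset U_{n-1}$ for $n=N,\dots,m+2$. With $m=0$ this gives $P_a\subset U_1^4\subset U_0$.

Now let $a+2b\le c$, and let $m$ be the first place at which the binary expansions of $a$ and $c$ differ. There $a$ has the digit $0$ and $c$ has the digit $1$. Let $w$ be the number formed by their common digits before the place $m$. Since $w\le a<c<w+2^{1-m}$, we get $b<2^{-m}$, so all binary units of $b$ come after the place $m$. By \eqref{tail},
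$$P_b\subset U_{m+1}^4\quad\mbox{and}\quad P_a\subset U_{m+1}^2P_wU_{m+1}^2.$$
Therefore
\[P_bP_aP_b\subset U_{m+1}^6P_wU_{m+1}^6\subset U_mP_wU_m\subset P_c.\qedhere\]
\end{proof}

\section{Quasi-pseudometrics on rotund quasi-uniform spaces}\label{s2}

The items below are numbered as in \cite[Theorem 2.1]{BR}. As there, $V_1=X\times X$ only serves to truncate distances at $1$, and it need not belong to the base.

\begin{theorem}[Banakh--Ravsky]\label{main}
Let $\BB$ be a multiplicative base of a quasi-uniformity $\U$ on a topological space $X$, and let $U\in\U$. There exist entourages $V_r\in\BB$, $r\in\IQ_2$, such that the following holds for all $p,q,r\in\IQ_2$ and all non-empty $A\subset X$.
\begin{enumerate}
\item $V_r\subset U$, and $V_pV_q\subset V_{p+q}$ if $p+q<1$.
\item If $\BB$ is point-rotund and $r<q$, then $\ov V_r\subset\ov V_q^\circ$.
\item If $\BB$ is set-rotund and $r<q$, then $\ov{B(A;V_r)}\subset\ov{B(A;V_q)}^\circ$.\newline
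If $\BB$ is rotund and $r<q$, then $B(\ov A;V_r)\subset\ov{B(A;V_q)}^\circ$.
\item If $\BB$ is $\Delta$-rotund and $p+q<r$, then $\ov V_p^\circ\circ\ov V_q^\circ\subset\ov V_r^\circ\subset\ov U^\circ$.
\end{enumerate}
Moreover, put $V_1=X\times X$ and $d(x,y)=\inf\{r\in\IQ_2^1:(x,y)\in V_r\}$. Then:
\begin{enumerate}
\item[(5)] $d$ is a $\U$-uniform quasi-pseudometric with open balls, and $[d]_{<1}\subset U$.
\item[(6)] $\ov d\le\ov d^\circ\le d$.
\item[(7)] $\ov d$ is a $\U$-uniform premetric with closed balls, $[\ov d]_{<1}\subset\ov U$, and\newline $\ov d(x,y)=\inf\{r\in\IQ_2^1:(x,y)\in\ov V_r\}$.
\item[(8)] $\ov d^\circ$ is a $\U$-uniform premetric with open balls, $[\ov d^\circ]_{<1}\subset\ov U^\circ$, and\newline $\ov d^\circ(x,y)=\inf\{r\in\IQ_2^1:(x,y)\in\ov V_r^\circ\}$.
\item[(9)] If $\BB$ is point-rotund, then $\ov d=\ov d^\circ$ is right-continuous.
\item[(10)] If $\BB$ is set-rotund, then $d$ is $\ov\dist$-continuous, and $\ov d=\ov d^\circ$ is both right-continuous and $\ov\dist$-continuous.
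\item[(11)] If $\BB$ is $\Delta$-rotund, then $\ov d=\ov d^\circ$ is a right-continuous quasi-pseudometric.
\item[(12)] If all members of $\BB$ are symmetric, or merely the symmetric ones form a base of $\U$, then $d=\ov d^\circ=\ov d$ is a continuous pseudometric.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $U_n\in\BB$ with $U_0\subset U$ and $U_{n+1}^6\subset U_n$ for all $n\ge0$. Under the hypothesis of (12), choose them symmetric. The square of a binary fraction is a binary fraction, so we can define
$$V_r=P_{r^2}\quad\mbox{for }r\in\IQ_2.$$
These entourages belong to $\BB$ because $\BB$ is multiplicative.

\begin{claim}\label{c1}
Statement \textup{(1)} holds, and $V_r\subset V_q$ for $r<q$.
\end{claim}

\begin{proof}
Lemma~\ref{key} gives $V_r\subset U_0\subset U$. If $p,q\in\IQ_2$ satisfy $q\le p$ and $p+q<1$, then $p^2+2q^2\le(p+q)^2$, and the same lemma gives
$$V_pV_q\cup V_qV_p\subset V_qV_pV_q\subset V_{p+q}.$$
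In particular, $V_r\subset V_rV_{q-r}\subset V_q$ for $r<q$.
\end{proof}

For a non-empty set $A\subset X$ we abbreviate $B(A;V_r)$ to $A_r$.

\begin{claim}\label{c2}
Statements \textup{(2)--(4)} hold. The conclusion of \textup{(2)} is also true when $\BB$ is $\Delta$-rotund.
\end{claim}

\begin{proof}
Let $r<q$. If $\BB$ is set-rotund, or if $\BB$ is point-rotund and $A$ is a singleton, then
$$\ov{A_r}\subset\ov{B(A;V_rV_{q-r})}^\circ\subset\ov{A_q}^\circ.$$
If $\BB$ is rotund, put $s=(q-r)/2$. The set $B(\ov A;V_rV_s)$ is a neighborhood of $B(\ov A;V_r)$, and it is contained in $\ov{B(A;V_sV_rV_s)}\subset\ov{A_q}$. This proves (2) and (3).

Let $\BB$ be $\Delta$-rotund and $p+q<r$. For $y\in\ov{B(x;V_p)}$ we have
$$B(y;V_q)\subset\ov{B(x;V_pV_{r-p-q}V_q)}\subset\ov{B(x;V_r)}.$$
Taking closures and then interiors, we obtain $\ov V_p\circ\ov V_q^\circ\subset\ov V_r^\circ$. Together with $V_r\subset U$ this gives (4). Since $\Delta_X\subset\ov V_q^\circ$ and $q$ can be arbitrarily small, it also gives $\ov V_p\subset\ov V_r^\circ$ for all $p<r$.
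\end{proof}

\begin{claim}\label{c3}
Statement \textup{(5)} holds.
\end{claim}

\begin{proof}
By the monotonicity of the family $(V_r)$,
\begin{equation}\label{sand}
[d]_{<r}\subset V_r\subset[d]_{<q}\quad\mbox{for $r<q$ in $\IQ_2$}.
\end{equation}
Hence $d$ is a $\U$-uniform premetric and $[d]_{<1}\subset U$. Suppose that $d(x,y)+d(y,z)<r$ for some $r\in\IQ_2$. Choose $p>d(x,y)$ and $q>d(y,z)$ in $\IQ_2$ with $p+q<r$. Then $(x,z)\in V_pV_q\subset V_r$, so $d(x,z)\le r$. As $d\le1$, the triangle inequality follows. Finally, with each of its points $y$ the ball $B_d(x;\e)$ contains the neighborhood $B_d(y;\e-d(x,y))$ of $y$, so it is open.
\end{proof}

\begin{claim}\label{c4}
For every non-empty $A\subset X$ and every $y\in X$,
\begin{equation}\label{dist}
\ov d_A(y)=\inf\{r\in\IQ_2^1:y\in\ov{A_r}\},\qquad
\ov d^\circ_A(y)=\inf\{r\in\IQ_2^1:y\in\ov{A_r}^\circ\}.
\end{equation}
The function $\ov d_A$ is lower semicontinuous and $\ov d_A^\circ$ is upper semicontinuous. If $\ov{A_r}\subset\ov{A_q}^\circ$ for all $r<q$ in $\IQ_2$, then these functions coincide and hence are continuous.
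\end{claim}

\begin{proof}
The sets $B_d(A;\e)$ are open, so $B_d(A;\e)\subset\ov{B_d(A;\e)}^\circ$, and they equal $X$ for $\e>1$. By \eqref{sand} we have $B_d(A;r)\subset A_r\subset B_d(A;q)$ for $r<q$ in $\IQ_2$. These inclusions survive taking closures and then interiors. Since $\IQ_2$ is dense in $[0,1]$, we get \eqref{dist}. Consequently, for every $t\ge0$ the set
$$\{y:\ov d_A(y)\le t\}=\bigcap_{\IQ_2^1\ni r>t}\ov{A_r}$$
is closed, and the set
$$\{y:\ov d^\circ_A(y)<t\}=\bigcup_{\IQ_2^1\ni r<t}\ov{A_r}^\circ$$
is open. Under the last hypothesis of the claim, the two infima in \eqref{dist} are equal.
\end{proof}

\begin{claim}\label{c5}
Statements \textup{(6)--(12)} hold.
\end{claim}

\begin{proof}
Statement (6) holds for any premetric. With (5), it shows that $\ov d$ and $\ov d^\circ$ are $\U$-uniform premetrics. The remaining parts of (7) and (8) follow from Claim~\ref{c4} for singletons and the inclusions $V_r\subset U$, $r\in\IQ_2$.

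If $\BB$ is point-rotund, set-rotund or $\Delta$-rotund, then by Claim~\ref{c2} the last hypothesis of Claim~\ref{c4} holds for singletons. Thus $\ov d=\ov d^\circ$ is right-continuous in all three cases. In particular, (9) holds.

If $\BB$ is set-rotund, that hypothesis holds for every $A$, so $d$ is $\ov\dist$-continuous. For $\rho=\ov d$ we have $B_d(A;\e)\subset B_\rho(A;\e)\subset\ov{B_d(A;\e)}$. Hence $B_d(A;\e)$ and $B_\rho(A;\e)$ have the same closure, and $\ov\rho_A=\ov d_A$ is continuous. This proves (10).

If $\BB$ is $\Delta$-rotund, then by (4) and (8) the proof of the triangle inequality in Claim~\ref{c3} applies with $\ov d^\circ$ and $\ov V_r^\circ$ in place of $d$ and $V_r$. This proves (11).

Under the hypothesis of (12), each $V_r$ with $r\in\IQ_2$ is a palindrome in symmetric entourages and so is symmetric. Thus $d$ is a pseudometric. It is continuous because it has open balls and $|d(x,y)-d(x',y')|\le d(x,x')+d(y,y')$. Therefore $\ov{B_d(x;\e)}\subset\{y:d(x,y)\le\e\}$, which gives $d\le\ov d$. By (6), the three premetrics coincide.
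\end{proof}

Claims~\ref{c1}--\ref{c5} prove the theorem.
\end{proof}

\begin{remark}
The weaker hypothesis in (12) is satisfied by every uniformity $\U$, with $\BB=\U$. The hypothesis of \cite{BR} that all members of a multiplicative base be symmetric is more restrictive, since it forces them to commute.
\end{remark}

\section{Two examples on the statement of the theorem}\label{s3}

In \cite[Theorem 2.1(3)]{BR} the inclusion $B(\ov A;V_r)\subset\ov{B(A;V_q)}^\circ$ is stated for all set-rotund bases, whereas the proof given there concerns $\ov{B(A;V_r)}$. The next example shows that no choice of the entourages $V_r\subset U$ can give the printed version.

\begin{example}
There are a quasi-uniform space $(X,\U)$ with a set-rotund multiplicative base, an entourage $U\in\U$ and a set $A\subset X$ such that $B(\ov A;V)\not\subset\ov{B(A;U)}$ for every $V\in\U$.
\end{example}

\begin{proof}
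Let $X$ consist of distinct points $a_{n,i}$ and $b_n$, where $n\in\IN=\{1,2,\dots\}$ and $i\in\IN\cup\{\infty\}$. For $m\in\IN$ put
\begin{align*}
E_m=\Delta_X&\cup\{(a_{n,i},a_{n,j}):n\in\IN,\ m\le i\le\infty,\ m\le j<\infty\}\\
&\cup\{(a_{n,\infty},b_n):n\ge m\}.
\end{align*}
These relations are transitive and decreasing, so $E_kE_m=E_{\min\{k,m\}}$ and they form a multiplicative base of a quasi-uniformity $\U$. In the topology $\tau_\U$ the sets $\{a_{n,j}:m\le j\le\infty\}$ form a neighborhood base at $a_{n,\infty}$, and all other points are isolated.

Let $S\subset X$, $x\in\ov S$ and $m\in\IN$. If $x$ is isolated, then clearly $x\in\ov{B(S;E_m)}^\circ$. If $x=a_{n,\infty}$, then $S$ contains some $a_{n,i}$ with $m\le i\le\infty$. Hence $B(S;E_m)$ contains the set $\{a_{n,j}:m\le j<\infty\}$, whose closure is a neighborhood of $x$. So the base is set-rotund.

Take $U=E_1$ and $A=\{a_{n,i}:n,i\in\IN\}$. The set $\ov{B(A;U)}=\ov A$ contains every $a_{n,\infty}$ and no $b_n$. But $b_m\in B(\ov A;E_m)$ for every $m$.
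\end{proof}

The definition of rotundness in \cite{BR} refers to $\tau_\U$, while the theorem allows a finer topology. As in the proof given there, one and the same topology has to be used throughout.

\begin{example}
A base can be rotund for $\tau_\U$ while the conclusion of Theorem~\ref{main}(2) fails for a finer topology.
\end{example}

\begin{proof}
On $X=\{0,1,2\}$ take the base whose only member is $E=\{(x,y):x\le y\}$. Every non-empty set $B(A;E)$ contains the $\tau_\U$-dense point $2$, so this base is rotund for $\tau_\U$. Necessarily $V_r=E$ for $r\in\IQ_2$. In the finer topology $\{\emptyset,\{1\},\{2\},\{1,2\},X\}$ the closure $\{0,2\}$ of the ball $B(2;E)=\{2\}$ is not open.
\end{proof}

\section{Left-invariant quasi-pseudometrics on paratopological groups}\label{s4}

The applications in \cite{BR} do not involve item (3), and they carry over to the new construction. As an illustration we recover the basic one for paratopological groups, that is, groups with a topology in which multiplication is continuous.

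\begin{corollary}[Banakh--Ravsky]
For every neighborhood $O$ of the unit of a paratopological group $G$ there is a left-invariant, right-continuous and $\ov\dist$-continuous quasi-pseudometric $\rho$ on $G$ such that $B_\rho(x;1)\subset x\ov O^\circ$ for all $x\in G$.
\end{corollary}

\begin{proof}
Put $E(N)=\{(x,y):y\in xN\}$. As $N$ runs over the open neighborhoods of the unit, these entourages form a base of a quasi-uniformity that generates the topology of $G$. The base is multiplicative because $E(N)E(M)=E(NM)$. For each $A\subset G$ the set $\ov AN$ is open and $\ov A\subset\ov AN\subset\ov{AN}$, so the base is set-rotund and $\Delta$-rotund.

Apply Theorem~\ref{main} to $U=E(O)$ and put $\rho=\ov d=\ov d^\circ$. Then $V_r=E(N_r)$, where $N_r$ is the palindromic product of neighborhoods read from the digits of $r^2$. By (7),
$$\rho(x,y)=\inf\big(\{1\}\cup\{r\in\IQ_2:x^{-1}y\in\ov{N_r}\}\big),$$
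so $\rho$ is left-invariant. Its other properties are given by (8), (10) and (11).
\end{proof}

\end{document}
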